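\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\hdim}{\dim_{\mathrm H}}

\begin{document}

\title[Products of consecutive versus single partial quotients]{A short proof of the dimension formula for products of consecutive versus single partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hussain, Li and Shulga found the Hausdorff dimension of the set of numbers whose partial quotients satisfy $a_na_{n+1}\ge\Phi_1(n)$ infinitely often and $a_{n+1}<\Phi_2(n)$ eventually. We give a short proof of all cases of their theorem. Every lower bound comes from one criterion, proved by one estimate that holds for all intervals at all scales. No earlier dimension theorem for continued fractions and no theorem of thermodynamic formalism is assumed.
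\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the Gauss map on $[0,1)$, so that $T(0)=0$ and $T(x)=1/x-\lfloor 1/x\rfloor$ for $x\neq0$. An irrational $x\in(0,1)$ has the continued fraction expansion $[a_1(x),a_2(x),\ldots]$ with partial quotients $a_n(x)=\lfloor 1/T^{n-1}(x)\rfloor$. All sets defined below by conditions on partial quotients consist of such irrationals.

Two sets that measure how large partial quotients can be are
\begin{align*}
\EE_1(\Phi)&=\{x: a_{n}(x)\ge\Phi(n)\text{ for infinitely many }n\},\\
\EE_2(\Phi)&=\{x: a_n(x)a_{n+1}(x)\ge\Phi(n)\text{ for infinitely many }n\}.
\end{align*}
After work of Good \cite{Good}, {\L}uczak \cite{Luczak} and Feng--Wu--Liang--Tseng \cite{FWLT}, the Hausdorff dimension of the first was determined for every $\Phi$ by Wang--Wu \cite{WW}. Kleinbock--Wadleigh \cite{KW} linked the second to improvements of Dirichlet's theorem, and Huang--Wu--Xu \cite{HWX} found its dimension. Bakhtawar--Bos--Hussain \cite{BBH} then studied numbers for which the product is large although no single partial quotient is. Hussain--Li--Shulga \cite{HLS} allowed two different rates and considered
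\[
\FF(\Phi_1,\Phi_2)=\left\{x:\
\begin{aligned}
a_n(x)a_{n+1}(x)&\ge\Phi_1(n)&&\text{for infinitely many }n,\\
a_{n+1}(x)&<\Phi_2(n)&&\text{for all large }n
\end{aligned}\right\}.
\]
The purpose of this note is to give a short, self-contained proof of their main theorem.

\subsection{Main results}
As in \cite{HLS}, let $\Phi_1,\Phi_2:\N\to(0,\infty)$ tend to infinity, and define $B_1,B_2,b_1,b_2\in[1,\infty]$ by
\begin{align*}
\log B_1&=\liminf_{n\to\infty}\frac{\log\Phi_1(n)}{n},&
\log b_1&=\liminf_{n\to\infty}\frac{\log\log\Phi_1(n)}{n},\\
\log B_2&=\lim_{n\to\infty}\frac{\log\Phi_2(n)}{n},&
\log b_2&=\lim_{n\to\infty}\frac{\log\log\Phi_2(n)}{n},
\end{align*}
the last two limits being assumed to exist. Let $\mathsf P$ be the pressure, recalled in Subsection \ref{pressure}. Whenever the parameters involved are finite, put
\begin{align*}
s_0&=\inf\{s\ge0:\mathsf P(T,-s\log|T'|-s^2\log B_1)\le0\},\\
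g_{B_1,B_2}&=\inf\{s\ge0:\mathsf P(T,-s\log|T'|-s\log B_1+(1-s)\log B_2)\le0\}.
\end{align*}

\begin{theorem}[{\cite[Hussain--Li--Shulga]{HLS}}]\label{main}
Write $\FF=\FF(\Phi_1,\Phi_2)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $B_1<\infty$, $B_2>1$ and $B_1^{s_0}\le B_2$, then $\hdim\FF=s_0$.
\item If $B_1^{s_0}\ge B_2>B_1^{1/2}$, then $\hdim\FF=g_{B_1,B_2}$.
\item If $B_1^{1/2}>B_2$, then $\FF=\emptyset$.
\item If $B_1=B_2=\infty$ and $b_1<b_2$, then $\hdim\FF=1/(1+b_1)$.
\item If $B_1=B_2=\infty$ and $b_1>b_2$, then $\FF=\emptyset$.
\item If $B_1=B_2=\infty$ and $b_1=b_2=\infty$, then $\FF$ is empty or has dimension $0$.
\end{enumerate}
\end{theorem}

The condition $B_2>1$ in (1) removes only the pair $B_1=B_2=1$. This pair lies on the boundary $B_1=B_2^2<\infty$, which \cite{HLS} excludes in the text following the theorem. It has to be removed, because $\FF$ is empty for $\Phi_1(n)=n^2$ and $\Phi_2(n)=n$. For completeness we show that nothing else can go wrong there.

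\begin{proposition}\label{corner}
If $B_1=B_2=1$ and $\FF\ne\emptyset$, then $\hdim\FF=s_0=1$.
\end{proposition}

The lower bounds come from one supporting set. Given an integer $M\ge3$ and any sequence $\mathbf t=(t_n)_{n\ge1}$ of positive integers, let
\[
D_n=\{t_n,t_n+1,\ldots,Mt_n-1\},\qquad
K_M(\mathbf t)=\{x: a_n(x)\in D_n\text{ for all }n\ge1\}.
\]
Write $q(w)$ for the denominator of the finite continued fraction whose partial quotients form the word $w$.

\begin{theorem}\label{criterion}
Let $0<s\le1$, and put $Z_0=1$ and $Z_n=\sum_{w\in D_1\times\cdots\times D_n}q(w)^{-2s}$. If
\[
\inf_{n\ge0}Z_n\,t_{n+1}^{-s}>0,
\]
then $\hdim K_M(\mathbf t)\ge s$.
\end{theorem}

The proof in \cite{HLS} cuts expansions into blocks of fixed length and builds two measures, to be used in different parameter ranges. It estimates lengths, gaps and masses separately at each kind of level, modifies the construction to reach general $\Phi_i$, and quotes four earlier dimension results. The extension by Hussain--Shulga \cite{HS} keeps this scheme, with $m$ measures for $m$ consecutive large partial quotients. Fang--Moreira--Zhang \cite{FMZ} reproved the theorem of Wang--Wu from a general result on sparse large partial quotients. Y.~He \cite{He} recovered the exponential case of \cite{HWX} from a mass transference principle. That principle produces dense $G_\delta$ sets, so it does not apply directly to the meagre set $\FF$.

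The simplification here has two sources. First, a bounded partial quotient is treated as a large one with $t_n=1$, so there is only one kind of level. Second, we fix $s$ below the expected dimension and normalise the weights $q(w)^{-2s}$ by their sum, instead of solving an equation for $s$. One measure then serves for all parameters. There are no blocks, so large partial quotients can be put wherever $\Phi_1$ requires, and no continuity of $s_0$ or $g_{B_1,B_2}$ in the parameters is needed.

The ingredients have earlier sources. Theorem \ref{criterion} is in substance a special case of a lower bound of Rempe-Gillen--Urba\'nski \cite[Section 3]{RU} for non-autonomous iterated function systems, and the measure we use is theirs. We prove it in full, using the familiar device of the longest common prefix (see, for instance, \cite[Lemma 3.2]{TS}). For $t_n\to\infty$, the dimension of $K_M(\mathbf t)$ was found by Fan--Liao--Wang--Wu \cite[Lemma 3.2]{FLWW}. Placing large partial quotients at sparse positions goes back to \cite{Good,WW}. Their sizes, and the coverings in Section \ref{finite}, follow \cite{HWX,HLS}. The upper bound in Section \ref{infinite} is a variant of {\L}uczak's comparison of $q_{n+1}$ with a power of $q_n$ \cite{Luczak}.

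Section \ref{prelim} collects elementary facts, and Section \ref{support} proves Theorem \ref{criterion}. Cases (1) and (2) of Theorem \ref{main} are proved together in Section \ref{finite}, and the other cases in Section \ref{infinite}. Section \ref{last}, on which nothing else depends, proves Proposition \ref{corner}.

\section{Preliminaries and auxiliary results}\label{prelim}

\subsection{Hausdorff measure and dimension}
We write $|U|$ for the length of an interval $U$. The following two facts are immediate from the definition of Hausdorff measure; see \cite{BD,Falconer}.

\begin{proposition}[Hausdorff--Cantelli lemma]\label{HC}
Let $s>0$, and let $(U_i)$ be a countable family of intervals with $\sum_i|U_i|^s<\infty$. The set of points lying in $U_i$ for infinitely many $i$ has dimension at most $s$.
\end{proposition}

\begin{proposition}[Mass distribution principle]\label{MDP}
Let $\mu$ be a Borel probability measure on a compact set $K\subset\R$. If $\mu(U)/|U|^s$ is bounded as $U$ runs over the bounded open intervals meeting $K$, then $\hdim K\ge s$.
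\end{proposition}

\subsection{Continued fractions}
For $w=(a_1,\ldots,a_n)\in\N^n$, let $p_j/q_j$ be the convergents of $[a_1,\ldots,a_n]$, so that $q(w)=q_n$, and put
\[
\varphi_w(\xi)=\frac{p_n+\xi p_{n-1}}{q_n+\xi q_{n-1}}\qquad(0\le\xi\le1).
\]
For the empty word, $q(w)=1$ and $\varphi_w$ is the identity. If the expansion of $x$ begins with $w$, then $x=\varphi_w(T^nx)$. The intervals $\varphi_w((0,1))$, $w\in\N^n$, partition $(0,1)$ up to a countable set. We use these textbook inequalities \cite{Khinchin}.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item $q(u)q(v)\le q(uv)\le2q(u)q(v)$ for all words $u,v$. Also $q_n\ge a_1\cdots a_n$ and $q_n\ge2^{(n-1)/2}$.
\item $\frac14q(w)^{-2}\le|\varphi_w'|\le q(w)^{-2}$ on $[0,1]$.
\item The convergents of $x$ satisfy $|x-p_n/q_n|\le1/(q_nq_{n+1})\le1/(a_{n+1}q_n^2)$.
\end{enumerate}

\subsection{Pressure function}\label{pressure}
For $0\le s\le1$ and $W\subset\N^n$, put $Z(W)=\sum_{w\in W}q(w)^{-2s}$. By (P1),
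\begin{equation}\label{mult}
\tfrac14Z(V)Z(W)\le Z(V\times W)\le Z(V)Z(W)\qquad(V\subset\N^m,\ W\subset\N^n).
\end{equation}
For integers $M\ge3$ define
\[
\lambda_M(s)=\lim_{n\to\infty}Z(\{1,\ldots,M-1\}^n)^{1/n},\qquad
\lambda(s)=\lim_{n\to\infty}Z(\N^n)^{1/n}.
\]

\begin{lemma}\label{lambda}
These limits exist in $(0,\infty]$, we have $\lambda_M(s)\uparrow\lambda(s)$ as $M\to\infty$, and
\begin{equation}\label{growth}
\lambda_M(s)^n\le Z(\{1,\ldots,M-1\}^n)\le4\lambda_M(s)^n,\qquad
\lambda(s)^n\le Z(\N^n)\le4\lambda(s)^n.
\end{equation}
The function $\lambda$ is infinite on $[0,\frac12]$. On $(\frac12,1]$ it is finite and strictly decreasing, with $\lambda(s)\to\infty$ as $s\downarrow\frac12$ and $\lambda(1)=1$.
\end{lemma}

\begin{proof}
By \eqref{mult}, the sequence $z_n=Z(\{1,\ldots,M-1\}^n)$ is submultiplicative and $z_n/4$ is supermultiplicative. Fekete's lemma gives $\lambda_M(s)=\inf_nz_n^{1/n}=\sup_n(z_n/4)^{1/n}$, and hence the first half of \eqref{growth}. Letting $M\to\infty$ gives the second half with $\sup_M\lambda_M(s)$ in place of $\lambda(s)$. So $\lambda(s)$ exists and equals this supremum.

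Taking $n=1$ shows that $\lambda(s)$ is within a factor $4$ of $\sum_{a\ge1}a^{-2s}$. The bound $q_n^2\ge2^{n-1}$ gives $\lambda(s')\le2^{s-s'}\lambda(s)$ for $s<s'$. Finally, for $s=1$, integrating (P2) and summing over $w$ gives $1\le Z(\N^n)\le4$.
\end{proof}

The pressure of a potential $\psi$ is
\[
\mathsf P(T,\psi)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\N^n}\ \sup_{\varphi_w((0,1))}\exp\sum_{j=0}^{n-1}\psi\circ T^j.
\]
By (P2), $\mathsf P(T,-s\log|T'|+c)=\log\lambda(s)+c$ for every constant $c$. Writing $g=g_{B_1,B_2}$, we obtain
\[
s_0=\inf\{s\in[0,1]:\lambda(s)\le B_1^{s^2}\},\qquad
g=\inf\{s\in[0,1]:\lambda(s)\le B_1^sB_2^{s-1}\},
\]
since both inequalities hold at $s=1$. Their right-hand sides are bounded and non-decreasing in $s$. Lemma \ref{lambda} therefore shows that $s_0,g\in(\frac12,1]$ and that, for $s\in[0,1]$,
\begin{equation}\label{signs}
\begin{aligned}
\lambda(s)&>B_1^{s^2}&&\text{if }s<s_0,\qquad&\lambda(s)&<B_1^{s^2}&&\text{if }s>s_0,\\
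\lambda(s)&>B_1^sB_2^{s-1}&&\text{if }s<g,&\lambda(s)&<B_1^sB_2^{s-1}&&\text{if }s>g.
\end{aligned}
\end{equation}

\section{Hausdorff dimension of $K_M(\mathbf t)$}\label{support}

We prove Theorem \ref{criterion}. In this section the constants implied by $\ll$ and $\gg$ depend only on $M$. The set $D_{n+1}$ has at least $t_{n+1}$ elements, all below $Mt_{n+1}$, so \eqref{mult} gives
\begin{equation}\label{step}
Z_{n+1}\ge(2M)^{-2}\,t_{n+1}^{1-2s}\,Z_n\qquad(n\ge0).
\end{equation}

\subsection{Mass distribution}
Write $K=K_M(\mathbf t)$ and $W_n=D_1\times\cdots\times D_n$. For $u\in W_n$, let $K(u)$ be the set of points of $K$ whose expansion begins with $u$. The expansion identifies $K$ homeomorphically with $\prod_nD_n$. Thus $K$ is compact and has no isolated points, and each $K(u)$ is open and closed in $K$.

Let $\mu_N$ be a probability measure that puts mass $q(w)^{-2s}/Z_N$ on one point of $K(w)$ for each $w\in W_N$. If $u\in W_n$ with $n<N$, and $V=D_{n+1}\times\cdots\times D_N$, then by \eqref{mult}
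\begin{equation}\label{mass}
\mu_N(K(u))=\frac{Z(\{u\}\times V)}{Z(W_n\times V)}\le\frac{4\,q(u)^{-2s}}{Z_n}.
\end{equation}
Let $\mu$ be a weak limit of a subsequence of $(\mu_N)$. Since $K(u)$ is open and closed in $K$, the same upper bound holds for $\mu(K(u))$.

\subsection{The measure of an arbitrary interval}
Let $U$ be a bounded open interval meeting $K$. Then $U\cap K$ has more than one point. Let $w$ be the longest word with which all points of $U\cap K$ begin, let $n\ge0$ be its length, and put $q=q(w)$ and $t=t_{n+1}$. Let $a<a'$ be the least and greatest values of $a_{n+1}$ on $U\cap K$, attained at the points
\[
\varphi_w\Big(\frac1{a+\xi}\Big)\quad\text{and}\quad\varphi_w\Big(\frac1{a'+\xi'}\Big),\qquad \xi,\xi'\in(0,1).
\]
The first partial quotients of $\xi$ and $\xi'$ belong to $D_{n+2}$, so both numbers lie in $[1/(Mt_{n+2}),1/t_{n+2}]$. Hence $|\xi-\xi'|\le1-1/M$, and so $(a'+\xi')-(a+\xi)\ge(a'-a)/M$. By (P2),
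\begin{equation}\label{length}
|U|\ge\frac1{4q^2}\cdot\frac{(a'-a)/M}{(Mt)^2}\gg\frac{a'-a}{q^2t^2}.
\end{equation}
On the other hand, $U\cap K$ is covered by the sets $K(wj)$ with $a\le j\le a'$. There are at most $2(a'-a)$ of them, and $q(wj)\ge qt$. Using in turn \eqref{mass}, \eqref{step}, the bound $(a'-a)/t\le M$, and \eqref{length}, we get
\[
\mu(U)\ll\frac{(a'-a)(qt)^{-2s}}{Z_{n+1}}
\ll\frac{a'-a}{t}\cdot\frac{q^{-2s}}{Z_n}
\ll\Big(\frac{a'-a}{t}\Big)^{s}\,\frac{q^{-2s}}{Z_n}
\ll\frac{t_{n+1}^{s}}{Z_n}\,|U|^s.
\]
By hypothesis $t_{n+1}^s/Z_n$ is bounded, so Proposition \ref{MDP} gives $\hdim K\ge s$. \qed

\section{Hausdorff dimension of $\FF(\Phi_1,\Phi_2)$ when $B_1<B_2^2$}\label{finite}

Assume that $B_1<B_2^2$, so in particular $B_1$ is finite. If $B_2=\infty$, set $g=1$. We show that
\begin{equation}\label{min}
\hdim\FF=\min\{s_0,g\}.
\end{equation}

\subsection{Upper bound}
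Let $\frac12<s<1$ and $A,B>0$, and consider
\begin{align*}
X&=\{x:a_n(x)>A^n\text{ for infinitely many }n\},\\
Y&=\{x:a_n(x)\le A^n\text{ and }a_n(x)a_{n+1}(x)\ge B^n\text{ for infinitely many }n\}.
\end{align*}
Suppose that $x$ begins with $w\in\N^{n-1}$, and apply (P3) and (P1). If $a_n(x)>A^n$, then $x$ is within $1/(A^nq(w)^2)$ of $\varphi_w(0)$. If $a_n(x)=a$ and $a\,a_{n+1}(x)\ge B^n$, then $x$ is within $1/(aB^nq(w)^2)$ of $\varphi_{wa}(0)$. By \eqref{growth}, with constants independent of $n$,
\[
\sum_{w\in\N^{n-1}}\frac1{(A^nq(w)^2)^s}\ll\Big(\frac{\lambda(s)}{A^s}\Big)^n,\qquad
\sum_{w\in\N^{n-1}}\sum_{a\le A^n}\frac1{(aB^nq(w)^2)^s}\ll\Big(\frac{\lambda(s)}{B^sA^{s-1}}\Big)^n.
\]
So Proposition \ref{HC} gives $\hdim X\le s$ if $\lambda(s)<A^s$, and $\hdim Y\le s$ if $\lambda(s)<B^sA^{s-1}$.

If $s>s_0$, use \eqref{signs} to choose $B<B_1$ with $\lambda(s)<B^{s^2}$, and take $A=B^s$. Then $A^s=B^sA^{s-1}=B^{s^2}$ and $\FF\subset X\cup Y$. If $s>g$, choose $B<B_1$ and $A>B_2$ with $\lambda(s)<B^sA^{s-1}$. Then $\FF\subset Y$. In either case $\hdim\FF\le s$. As $\hdim\FF\le1$ trivially, it follows that $\hdim\FF\le\min\{s_0,g\}$.

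\subsection{Lower bound}\label{lower}
Fix $\frac12<s<\min\{s_0,g\}$. By \eqref{signs} we can choose $C\in(B_1^{1/2},B_2)$ close to $B_2$ (large, if $B_2=\infty$), and then $B\in(B_1,C^2)$ close to $B_1$, so that
\[
\lambda(s)>\max\{B^{s^2},B^sC^{s-1}\}=B^sA^{s-1},\qquad\text{where }A=\min\{B^s,C\}.
\]
Note that $1\le B/A\le A<B_2$. By Lemma \ref{lambda} there is $M\ge3$ such that $\lambda_M=\lambda_M(s)$ satisfies
\[
\theta:=\lambda_MA^{1-s}B^{-s}>1.
\]
Since $A\le B^s$, we have $\lambda_M\ge\theta A^s>1$.

We define $\mathbf t$ in stages. Suppose that $t_1,\ldots,t_m$ have been chosen and $Z_m\ge1$; at the start $m=0$. For an integer $n\ge m+2$, still to be chosen, put
\[
t_{m+1}=\cdots=t_{n-1}=1,\qquad t_n=\lceil A^n\rceil,\qquad t_{n+1}=\lceil(B/A)^n\rceil.
\]
By \eqref{mult} and \eqref{growth}, $Z_j\ge\frac14\lambda_M^{j-m}\ge\frac14$ for $m\le j\le n-1$. Together with \eqref{step} this gives, with constants independent of $n$,
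\begin{equation}\label{three}
\begin{aligned}
Z_{n-1}\,t_n^{-s}&\gg(\lambda_MA^{-s})^n\ge\theta^n,\\
Z_n\,t_{n+1}^{-s}&\gg\big(\lambda_MA^{1-2s}(B/A)^{-s}\big)^n=\theta^n,\\
Z_{n+1}&\gg Z_n\,t_{n+1}^{1-2s}\ge Z_n\,t_{n+1}^{-s}\gg\theta^n.
\end{aligned}
\end{equation}
Since $B>B_1$, there are infinitely many $n$ with $\Phi_1(n)\le B^n$. Choose one so large that the three left-hand sides in \eqref{three} are at least $1$. Then $Z_jt_{j+1}^{-s}\ge\frac14$ for $m\le j\le n$, and the next stage can begin with $n+1$ in place of $m$.

Theorem \ref{criterion} now gives $\hdim K_M(\mathbf t)\ge s$. Let $x\in K_M(\mathbf t)$. At each chosen $n$ we have $a_n(x)a_{n+1}(x)\ge B^n\ge\Phi_1(n)$. Moreover $t_j\le2A^j$ for all $j$, and $A<B_2$, so $a_{j+1}(x)<2MA^{j+1}<\Phi_2(j)$ for all large $j$. Hence $K_M(\mathbf t)\subset\FF$, and \eqref{min} follows on letting $s\uparrow\min\{s_0,g\}$.

\subsection{Conclusion}
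The assumption $B_1<B_2^2$ is part of case (2). It also holds in case (1), because $s_0>\frac12$ and $B_2>1$. It remains to identify the minimum in \eqref{min}. If $B_2=\infty$, we are in case (1) and the minimum is $s_0$. Otherwise we use \eqref{signs} and the identity
\[
B_1^sB_2^{s-1}=B_1^{s^2}\,(B_1^s/B_2)^{1-s}.
\]
If $B_1^{s_0}\le B_2$, then $B_1^sB_2^{s-1}\le B_1^{s^2}<\lambda(s)$ for all $s<s_0$, so $g\ge s_0$. If $B_1^{s_0}\ge B_2$, then $B_1^sB_2^{s-1}\ge B_1^{s^2}>\lambda(s)$ for all $s\in(s_0,1]$; as $g\le1$, this gives $g\le s_0$. Cases (1) and (2) are proved.

\section{Hausdorff dimension of $\FF(\Phi_1,\Phi_2)$ in the remaining cases}\label{infinite}

\subsection{The empty cases}
If $x\in\FF$, then for infinitely many $n$
\[
\Phi_1(n)\le a_n(x)a_{n+1}(x)<\max\{\Phi_2(n-1),\Phi_2(n)\}^2.
\]
Taking logarithms and dividing by $n$ gives $B_1\le B_2^2$. Taking logarithms twice and dividing by $n$ gives $b_1\le b_2$. This proves cases (3) and (5).

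\subsection{Upper bound when $B_1=\infty$}
Let $c=1$ if $b_1=1$, and let $c$ be any number in $(1,b_1)$ otherwise. Fix $s>1/(1+c)$, and then $L>1$ with $L^s>\zeta((1+c)s)$, where $\zeta$ is the Riemann zeta function. We claim that the denominators of the convergents of every $x\in\FF$ satisfy
\begin{equation}\label{jump}
q_{n+1}\ge L^nq_n^c\quad\text{for infinitely many }n.
\end{equation}
Suppose instead that $q_{n+1}<L^nq_n^c$ for all large $n$. If $c=1$, then $a_na_{n+1}\le q_{n+1}/q_{n-1}<L^{2n}<\Phi_1(n)$ for all large $n$. If $c>1$, then for all large $n$
\[
c^{-n-1}\log q_{n+1}<c^{-n}\log q_n+nc^{-n-1}\log L.
\]
The last terms are summable, so $\log(a_na_{n+1})\le\log q_{n+1}=O(c^n)=o(\log\Phi_1(n))$. Either way $x\notin\FF$, which proves the claim.

By \eqref{jump} and (P3), for infinitely many $n$ the point $x$ is within $L^{-n}q(w)^{-1-c}$ of $\varphi_w(0)$ for some $w\in\N^n$. Since $q(w)$ is at least the product of the entries of $w$,
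\[
\sum_{n\ge1}\sum_{w\in\N^n}\big(L^{-n}q(w)^{-1-c}\big)^s\le\sum_{n\ge1}\Big(\frac{\zeta((1+c)s)}{L^s}\Big)^n<\infty.
\]
Proposition \ref{HC} gives $\hdim\FF\le s$. Letting $s\downarrow1/(1+c)$ and then $c\to b_1$, we get $\hdim\FF\le1/(1+b_1)$, read as $0$ if $b_1=\infty$. This proves case (6) and the upper bound in case (4).

\subsection{Lower bound when $b_1<b_2$}
Let $b_1<b<b_2$, and take $M=3$ and $t_n=\lceil e^{b^n}\rceil$. Then $\Phi_1(n)\le t_n$ for infinitely many $n$, and $3t_{n+1}<\Phi_2(n)$ for all large $n$. So $K_3(\mathbf t)\subset\FF$. For $0<s<1/(1+b)$, iterating \eqref{step} gives
\[
\log\big(Z_nt_{n+1}^{-s}\big)\ge(1-2s)\sum_{j=1}^nb^j-sb^{n+1}-O(n)=\frac{1-(1+b)s}{b-1}\,b^{n+1}-O(n)\longrightarrow\infty.
\]
By Theorem \ref{criterion}, $\hdim\FF\ge1/(1+b)$. Letting $b\downarrow b_1$ completes case (4), and with it the proof of Theorem \ref{main}. \qed

\section{Proof of Proposition \ref{corner}}\label{last}

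Theorem \ref{criterion} remains true if some of the sets $D_n$ are replaced by $\{t_n\}$, both in $K$ and in $Z_n$, provided that infinitely many are left unchanged. Indeed, $K$ still has no isolated points, and the only estimate affected is \eqref{step}. The proof uses \eqref{step} only when $D_{n+1}$ contains two elements $a<a'$, and such a $D_{n+1}$ is unchanged.

Let $B_1=B_2=1$, so that $s_0=1$ by Lemma \ref{lambda}. Fix $y\in\FF$ and $\frac12<s<1$, and choose $M\ge3$ with $\lambda_M(s)>1$. Carry out the stages of Subsection \ref{lower}, now choosing $n$ among the indices with $a_n(y)a_{n+1}(y)\ge\Phi_1(n)$, and taking $t_j=a_j(y)$ and $D_j=\{t_j\}$ for $j=n,n+1$. As $B_2=1$, these two integers are $e^{o(n)}$. By \eqref{mult} and \eqref{growth}, the three left-hand sides in \eqref{three} are at least $\lambda_M(s)^ne^{-o(n)}$, so they exceed $1$ for large $n$. The resulting set $K$ therefore has dimension at least $s$.

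Each $x\in K$ satisfies $a_n(x)a_{n+1}(x)\ge\Phi_1(n)$ at the chosen indices. For every $j$, either $a_j(x)<M$ or $a_j(x)=a_j(y)$. Since $\Phi_2\to\infty$ and $y\in\FF$, it follows that $K\subset\FF$. Letting $s\uparrow1$ gives $\hdim\FF=1$. \qed

\end{document}
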